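\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Stability of the $\mu$CH peakons: a short proof]{A Short Proof of the Stability of the $\mu$-Camassa-Holm Peakons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Lenells, and Liu showed that the periodic peakons of the $\mu$-Camassa-Holm equation are orbitally stable in $H^1$. We give a short, elementary proof of their theorem, based on one quadratic inequality for the height of a wave.
\end{abstract}

\maketitle

\section{Introduction}
The $\mu$-Camassa-Holm ($\mu$CH) equation
\begin{equation}\label{muCH}
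\mu(u_t)-u_{xxt}=-2\mu(u)u_x+2u_xu_{xx}+uu_{xxx},\qquad t>0,\quad x\in S^1=\R/\Z,
\end{equation}
in which $\mu(u)=\int_{S^1}u\,dx$, is an integrable equation due to Khesin, Lenells, and Misio\l ek \cite{KLM}. Among its conserved quantities are
\begin{equation}\label{laws}
\begin{gathered}
H_0[u]=\mu(u),\qquad H_1[u]=\frac12\mu(u)^2+\frac12\int_{S^1}u_x^2\,dx,\\
H_2[u]=\int_{S^1}\Big(\mu(u)u^2+\frac12uu_x^2\Big)dx.
\end{gathered}
\end{equation}
Like the Camassa-Holm equation \cite{CH}, it has traveling waves with a corner at the crest. These are the peakons $c\varphi(x-ct)$, $c\in\R$, where $\varphi$ is the function of period one with
\begin{equation}\label{peakon}
\varphi(x)=\frac{12x^2+23}{26},\qquad |x|\le\frac12;
\end{equation}
see \cite{LMT}. Peakons of different heights drift apart, so one can ask for stability only up to translation, that is, for {\it orbital stability}.

For the Camassa-Holm peakons, orbital stability was proved by Constantin and Strauss \cite{CS} on the line and by Lenells \cite{L} on the circle. The corresponding result for \eqref{muCH} is the subject of this note.

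\begin{theorem}[Chen, Lenells, and Liu \cite{CLL}]\label{thm_intro}
Every peakon of the $\mu$CH equation is orbitally stable in $H^1(S^1)$.
\end{theorem}

We derive this theorem from two short lemmas, which require only calculus and the inequality between arithmetic and geometric means. Section \ref{outlinesec} explains the idea and its relation to earlier work. Section \ref{proofsec} contains the precise statement and the whole proof. Two by-products are recorded in section \ref{commentssec}.

\section{Outline of Proof}\label{outlinesec}
The method of \cite{CS} has two steps. An energy identity shows that a wave with nearly the energy and the height of a peakon is close to a translate of that peakon. A polynomial inequality then controls the height $M$ by the conserved quantities.

On the circle the second step is harder, because the minimum $m$ of the wave enters as well. Following \cite{L}, the proof in \cite{CLL} arrives at an inequality $F_{u(t)}(M,m)\ge0$ for a time-dependent function of two variables. It computes the gradient and the Hessian of this function at the peakon, locates the set $\{F_{u(t)}\geq 0\}$ near that point by a perturbation argument, and uses continuity in time to keep $(M,m)$ from escaping. The method has since been extended to generalizations of \eqref{muCH} in \cite{CF,QZLL}. A much shorter argument was recently found in \cite{LLWY} for the periodic Degasperis-Procesi and Camassa-Holm peakons. It assumes that the momentum is a nonnegative measure, a condition that general $H^1$ perturbations do not satisfy.

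Our observation is that the minimum can be eliminated, after which none of the local analysis is needed. Let $\psi=\frac{13}{12}\varphi$ be the peakon of mean one. The proof runs as follows.
\begin{itemize}
\item Every $v\in H^1(S^1)$ with mean one and maximum $M$ satisfies
\begin{equation}\label{key}
\frac25\Big(M-\frac{13}{12}\Big)^2\le M\big(H_1[v]-H_1[\psi]\big)-\big(H_2[v]-H_2[\psi]\big).
\end{equation}
\item Together with the energy identity, this bounds the distance from $v$ to a translate of $\psi$ in terms of $H_1[v]$ and $H_2[v]$ alone.
\item For $v=u(\cdot,t)/\mu(u)$, the bound does not depend on $t$.
\end{itemize}
Since \eqref{key} holds whether or not $v$ is near a peakon, each time $t$ is treated on its own.

Several ingredients are borrowed. The energy identity is that of \cite{CS,CLL}. The proof of \eqref{key} starts from the weighted square used in \cite{CLL}, which we integrate in one step, as is done for cuspons on the line in \cite{P}. Dividing by the mean has the same effect as building $\mu(u)$ into the square, as in \cite{CF}, and comparing with a peakon of equal mean, as in \cite{LLWY}. Removing an extreme value from an estimate of this kind is a classical device, which goes back to Sz.-Nagy's work on sharp interpolation inequalities \cite{N}. What appears to be new is the inequality \eqref{key} and its use in place of the two-variable argument.

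\section{Proof of Stability}\label{proofsec}
We write $\|f\|_{H^1}^2=\int_{S^1}(f^2+f_x^2)\,dx$. Elements of $H^1(S^1)$ are absolutely continuous, and the embedding $H^1(S^1)\subset L^\infty(S^1)$ makes the functionals \eqref{laws} continuous on $H^1(S^1)$. As in \cite{CLL}, a {\it weak solution} of \eqref{muCH} is a function $u\in C([0,T);H^1(S^1))$ that conserves $H_0,H_1,H_2$ and satisfies
\[
u_t+uu_x+(\mu-\partial_x^2)^{-1}\partial_x\Big(2\mu(u)u+\frac12u_x^2\Big)=0
\]
in the sense of distributions. The precise form of theorem \ref{thm_intro} is the following.

\begin{theorem}\label{thm_precise}
Given $c\in\R$ and $\epsilon>0$, there exists $\delta>0$ with the following property. Every weak solution $u$ on $[0,T)$ with $\|u(\cdot,0)-c\varphi\|_{H^1}<\delta$ satisfies
\[
\|u(\cdot,t)-c\varphi(\cdot-\xi(t)+1/2)\|_{H^1}<\epsilon,\qquad 0\le t<T,
\]
for every choice of a maximum point $\xi(t)$ of $c\,u(\cdot,t)$.
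\end{theorem}

For $c>0$, the point $\xi(t)$ is any maximum point of $u(\cdot,t)$, exactly as in \cite[theorem 3.1]{CLL}. For $c<0$ the peak points downward, and $\xi(t)$ is a minimum point, as it must be even for $u=c\varphi(x-ct)$.

On $[-1/2,1/2]$ we have $\psi(x)=\frac12x^2+\frac{23}{24}$ and $\psi_x=x$. Hence
\begin{equation}\label{values}
\mu(\psi)=1,\qquad H_1[\psi]=\frac{13}{24},\qquad H_2[\psi]=\frac{721}{720}+\frac{31}{720}=\frac{47}{45}.
\end{equation}
In both lemmas, $v$ is an arbitrary function in $H^1(S^1)$ with $\mu(v)=1$, and
\[
M=\max_{S^1}v\ge1,\qquad h_i=H_i[v]-H_i[\psi],\quad i=1,2.
\]
The first lemma is the inequality \eqref{key}.

\begin{lemma}\label{lm_height}
We have $\frac25\big(M-\frac{13}{12}\big)^2\le Mh_1-h_2$.
\end{lemma}

\begin{proof}
Let $m=\min v$, and define $a,b\ge0$ by $M=1+a/12$ and $M-m=b/8$, so that $a=b=1$ for $\psi$. Multiply the inequality
\[
\frac12v_x^2+(v-m)\ge\sqrt{2(v-m)}\,|v_x|
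\]
by $M-v\ge0$ and integrate over $S^1$. By \eqref{laws} and \eqref{values}, the left side becomes
\[
MH_1[v]-H_2[v]+\frac M2-m(M-1)=Mh_1-h_2-\frac{4-5a+10a^2-15ab}{1440}.
\]
The right side becomes the total variation of $P(v)$, where $P\in C^1([m,M])$ is given by $P(y)=\int_m^y(M-s)\sqrt{2(s-m)}\,ds$. In one period $v$ goes from $m$ to $M$ and back, so this variation is at least
\[
2P(M)=\frac{8\sqrt2}{15}(M-m)^{5/2}=\frac{b^{5/2}}{240}.
\]
Comparing the two sides gives
\[
1440\,(Mh_1-h_2)\ge4(a-1)^2+3\big(2b^{5/2}+2a^2+a-5ab\big).
\]
The last bracket is nonnegative, because the five numbers $b^{5/2},b^{5/2},a^2,a^2,a$ have geometric mean $ab$. Since $a-1=12(M-\frac{13}{12})$, the lemma follows.
\end{proof}

The second lemma passes from the height of $v$ to its shape.

\begin{lemma}\label{lm_shape}
If $v(\xi)=M$ and $\eta=|h_1|+|h_2|$, then
\[
\|v-\psi(\cdot-\xi+1/2)\|_{H^1}^2\le4\big(\eta+\sqrt{3\eta}\big).
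\]
\end{lemma}

\begin{proof}
After a translation we may take $\xi=1/2$. The function $w=v-\psi$ has mean zero, so it vanishes somewhere and $\max|w|\le\|w_x\|_{L^2}$. Integration by parts gives $\int_{-1/2}^{1/2}xv_x\,dx=M-1$, and therefore
\begin{equation}\label{energy}
\|w\|_{H^1}^2\le2\int_{-1/2}^{1/2}(v_x-x)^2\,dx=4\Big(h_1+\frac{13}{12}-M\Big).
\end{equation}
If $M\ge\frac{13}{12}$, we are done. If $1\le M<\frac{13}{12}$, then lemma \ref{lm_height} yields $\big(\frac{13}{12}-M\big)^2\le\frac52\cdot\frac{13}{12}\,\eta\le3\eta$, and the claim again follows from \eqref{energy}.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm_precise}]
Write $u_0=u(\cdot,0)$ and $\lambda=\mu(u_0)$, and suppose that $c\ne0$. If $\delta<12|c|/13$, then $\lambda$ is nonzero and has the sign of $c$. Thus $v=u(\cdot,t)/\lambda$ has mean one and is maximal at $\xi(t)$. By homogeneity and conservation of $H_1$ and $H_2$, the number $\eta$ associated with $v$ is
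\[
\eta=\big|H_1[u_0/\lambda]-H_1[\psi]\big|+\big|H_2[u_0/\lambda]-H_2[\psi]\big|
\]
for every $t$. Since $c\varphi=\frac{12c}{13}\psi$, lemma \ref{lm_shape} gives
\[
\|u(\cdot,t)-c\varphi(\cdot-\xi(t)+1/2)\|_{H^1}
\le2|\lambda|\big(\eta+\sqrt{3\eta}\big)^{1/2}+\Big|\lambda-\frac{12c}{13}\Big|\,\|\psi\|_{H^1}.
\]
The right side depends only on $u_0$. It tends to zero as $u_0\to c\varphi$ in $H^1(S^1)$, because then $\lambda\to12c/13$ and $u_0/\lambda\to\psi$. This proves the theorem for $c\ne0$.

For $c=0$, the inequality $\|u-\mu(u)\|_{L^2}\le\|u_x\|_{L^2}$ gives $\|u(\cdot,t)\|_{H^1}^2\le4H_1[u_0]\le2\|u_0\|_{H^1}^2$, which suffices.
\end{proof}

\begin{remark}
As in \cite{CLL}, the equation enters only through the conservation of $H_0,H_1,H_2$. Here the continuity of $t\mapsto u(\cdot,t)$ is not used either.
\end{remark}

\section{Comments}\label{commentssec}
We close with two consequences of lemma \ref{lm_height} that were not needed above.

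First, the peakon solves a global variational problem. If $\mu(v)=1$ and $H_1[v]=H_1[\psi]$, then \eqref{key} shows that $H_2[v]\le H_2[\psi]$. Equality forces $M=13/12$, and then $v$ is a translate of $\psi$ by \eqref{energy}. The constant $2/5$ in \eqref{key} cannot be increased, since both sides equal $1/360$ for $v\equiv1$.

Second, for small $\epsilon$ one may take $\delta$ proportional to $\epsilon^2$ in theorem \ref{thm_precise}. To see this, let $c\neq0$, let $\delta$ be small, and let $C$ denote constants depending only on $c$. Write $u_0/\lambda=\psi+w$, so that $\mu(w)=0$ and $\|w\|_{H^1}\le C\delta$. Expanding and integrating by parts, we find
\begin{align*}
h_1&=\int_{-1/2}^{1/2}xw_x\,dx+O(\delta^2)=w(1/2)+O(\delta^2),\\
h_2&=\int_{-1/2}^{1/2}\Big(2\psi w+\frac12x^2w+x\psi w_x\Big)dx+O(\delta^2)=\frac{13}{12}\,w(1/2)+O(\delta^2),
\end{align*}
where the second line uses that $2\psi+\frac12x^2-(x\psi)_x$ is constant. These values of $h_1$ and $h_2$ are shared by $v=u(\cdot,t)/\lambda$ for all $t$. With $y=\max v-\frac{13}{12}$, lemma \ref{lm_height} now reads
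\[
\frac25y^2\le yh_1+\Big(\frac{13}{12}h_1-h_2\Big)\le C\delta|y|+C\delta^2.
\]
Hence $|y|\le C\delta$. Combining this with \eqref{energy} and $|\lambda-12c/13|<\delta$, we obtain
\[
\|u(\cdot,t)-c\varphi(\cdot-\xi(t)+1/2)\|_{H^1}\le C\sqrt\delta,\qquad0\le t<T.
\]

\end{document}
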